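\documentclass{amsart}
\usepackage{amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{conjecture}{Conjecture}

\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Generalized Jacobi polynomials]{The Erd\'{e}lyi-Magnus-Nevai conjecture for generalized Jacobi polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Erd\'{e}lyi-Magnus-Nevai conjecture, now a theorem, says that the
weighted square of an orthonormal Jacobi polynomial is
$O(\sqrt{\alpha+\beta+2}\,)$, uniformly in the degree. We extend it to
all generalized Jacobi weights
$w(x)=(1-x^2)^{-1/2}\prod_{j=1}^m|x-t_j|^{\gamma_j}$, where
$\gamma_j>0$ and the points $t_j\in\mathbb{C}$ are arbitrary. With
$N=\sum\gamma_j$, the orthonormal polynomials of every degree satisfy
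\begin{equation*}
\max_{x\in[-1,1]}\sqrt{1-x^2}\,w(x)\,{\bf p}_k^2(x)\le
\min\left\{C^{m+1}\sqrt{N+1},\; C(N+1)\right\},
\end{equation*}
where $C$ is an absolute constant. Both powers of $N$ are optimal, even
in arbitrarily large degrees, and the exponential dependence on $m$ is
necessary. We also show that the Christoffel function gives a pointwise
envelope,
\begin{equation*}
(1-x^2)\,w^2(x)\,{\bf p}_k^2(x)\sum_{i=0}^k{\bf p}_i^2(x)\le C^{m+1}(k+N+1).
\end{equation*}
Corresponding results hold on the unit circle and for generalized
Hermite and Laguerre weights.
\end{abstract}

\maketitle

\section{Introduction}
\label{secintr}
Throughout, orthonormal polynomials are set in bold type. The letters
$C$ and $c$ denote positive absolute constants, whose values may change
from one occurrence to the next.

Let ${\bf p}_k$ be the polynomials orthonormal with respect to a weight
$w$ on $[-1,1]$, and put
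$$
M_k(x)=\sqrt{1-x^2}\,w(x)\,{\bf p}_k^2(x),\qquad
\mathcal{M}_k(w)=\sup_{-1<x<1}M_k(x).
$$
For a fixed and sufficiently regular weight, Szeg\H{o}'s theory
\cite{szego} shows that $M_k$ asymptotically oscillates between $0$ and
$2/\pi$ inside the interval. It is much harder to obtain inequalities
valid in every degree and for a whole family of weights at once. One
would like to know the size of $\mathcal{M}_k(w)$, and also to have an
envelope of $w\,{\bf p}_k^2$ which follows the region where the zeros
lie. For a wide class of exponential weights, such envelopes, with
constants depending on the weight, were found by A.L. Levin and D.S.
Lubinsky \cite{levlub}.

The most studied family is that of the Jacobi weights
$w(x)=(1-x)^\alpha(1+x)^\beta$. An asymptotically sharp bound for
$|\alpha|,|\beta|\le\frac12$ is given in \cite{chow}. For all
$\alpha,\beta\ge-\frac12$ and $k\ge0$, T. Erd\'{e}lyi, A.P. Magnus and P.
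Nevai \cite{emn} proved that
\begin{equation}
\label{emn}
\mathcal{M}_k(w)\le\frac{2e}{\pi}\left(2+\sqrt{\alpha^2+\beta^2}\right),
\end{equation}
and they proposed the following improvement.

\begin{conjecture}
\label{conj}
For Jacobi weights with $\alpha,\beta\ge-\frac12$,
$$\mathcal{M}_k(w)\le C\max\left\{1,(\alpha^2+\beta^2)^{1/4}\right\}.$$
\end{conjecture}

I. Krasikov established this for $k\ge6$ in a stronger,
degree-dependent form, for $\alpha=\beta\ge\frac{1+\sqrt2}{4}$ in
\cite{kras1} and for $\alpha\ge\beta\ge\frac{1+\sqrt2}{4}$ in
\cite{kras2}. A complementary inequality is due to U. Haagerup and H.
Schlichtkrull \cite{haag}. Recently Q.-F. Bai and Y.-T. Li \cite{baili}
covered the remaining cases and obtained
\begin{equation}
\label{baili}
\mathcal{M}_k(w)\le C\max\left\{1,\,N^{1/3},\,N^{1/2}(k+1)^{-1/6}\right\},
\qquad N=\alpha+\beta+1 .
\end{equation}
These proofs use explicit features of Jacobi polynomials, such as their
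differential equation and contiguous relations.

The paper \cite{emn} is part of a broader study of the \emph{generalized
Jacobi weights}, which we write as
\begin{equation}
\label{gj}
w(x)=\frac{1}{\sqrt{1-x^2}}\prod_{j=1}^m|x-t_j|^{\gamma_j},\qquad
t_j\in\mathbb{C},\quad\gamma_j>0,\quad N=\sum_{j=1}^m\gamma_j .
\end{equation}
We call $N$ the degree of the weight. Positivity of the exponents makes
$M_k$ continuous on $[-1,1]$ and corresponds to the restriction
$\alpha,\beta\ge-\frac12$. For Jacobi weights $m\le2$ and
$N=\alpha+\beta+1$.

Erd\'{e}lyi and Nevai \cite{en} estimated the Christoffel functions and
the spacing of zeros for generalized Jacobi weights with constants
depending only on the degree of the weight. For an individual
polynomial, the estimates of Christoffel functions in \cite{emn} give
$\mathcal{M}_k(w)\le C(k+N+1)$, which grows with $k$. Bounds independent
of $k$ are classical \cite{badkov,nevai}, and complete asymptotic
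expansions are known \cite{mms,vanl}, but there the constants depend on
the exponents and on the positions of the points $t_j$. Merging
singularities have been analysed in the setting of Toeplitz determinants
\cite{ck,fahs}, for a fixed number of points and fixed exponents. To our
knowledge, no analogue of (\ref{emn}), let alone of Conjecture
\ref{conj}, has been available for the class (\ref{gj}).

We prove that both hold for the whole class, and that both are optimal.

\begin{theorem}
\label{main}
{\rm (i)} For every weight (\ref{gj}) and every $k\ge0$,
\begin{equation}
\label{maineq}
\mathcal{M}_k(w)\le\min\left\{C^{m+1}\sqrt{N+1},\;C(N+1)\right\}.
\end{equation}

{\rm (ii)} Let $m\ge1$, and let either $N\ge1000^m$ or $N=2m$. There are
arbitrarily large $k$ for which some weight (\ref{gj}), with these $m$
and $N$ and with all $t_j\in(-1,1)$, satisfies
$$
\mathcal{M}_k(w)\ge\left\{
\begin{array}{ll}
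c\,2^{m/2}\sqrt N, & N\ge1000^m,\\[4pt]
(N+1)/48, & N=2m.
\end{array}\right.
$$
\end{theorem}

Thus the square root law holds for any bounded number of singularities,
however they are placed, and fails when their number is unbounded. The
case $t_j=\pm1$ gives a new proof of Conjecture \ref{conj}. For Jacobi
weights and large $k$ the bound (\ref{baili}) is smaller than
(\ref{maineq}), but part (ii) shows that this gain disappears as soon as
one interior singularity is allowed.

Part (i) follows from two pointwise inequalities, which are best stated
on the unit circle $\T$. Let $\sigma$ be the normalized arc length, let
\begin{equation}
\label{gjc}
W(z)=\prod_{j=1}^m|z-\zeta_j|^{2\gamma_j},\qquad
\zeta_j\in\mathbb{C},\quad\gamma_j>0,\quad N=\sum_{j=1}^m\gamma_j,
\end{equation}
and let $\bphi_k$ be the polynomials orthonormal in $L^2(\T,W\,d\sigma)$.
Put $K_k(z)=\sum_{i=0}^k|\bphi_i(z)|^2$.

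\begin{theorem}
\label{ratio}
For every weight (\ref{gjc}), every $k\ge0$ and every $z\in\T$,
$$
|\bphi_k(z)|^2\le C\,\frac{N+1}{k+N+1}\,K_k(z).
$$
\end{theorem}

\begin{theorem}
\label{envel}
For every weight (\ref{gjc}), every $k\ge0$ and every $z\in\T$,
\begin{equation}
\label{envc}
W^2(z)\,|\bphi_k(z)|^2K_k(z)\le C^{m+1}(k+N+1).
\end{equation}
Likewise, for every weight (\ref{gj}), every $k\ge0$ and $-1<x<1$,
\begin{equation}
\label{envi}
(1-x^2)\,w^2(x)\,{\bf p}_k^2(x)\sum_{i=0}^k{\bf p}_i^2(x)\le C^{m+1}(k+N+1).
\end{equation}
\end{theorem}

When the two inequalities on the circle are multiplied, both $K_k$ and
$k$ cancel, and this is the source of $\sqrt{N+1}$. In particular
(\ref{maineq}) holds for $\max_\T W|\bphi_k|^2$ as well.

For Jacobi polynomials, an inequality of the type given in Theorem
\ref{ratio} is the key step in the proof of (\ref{emn}). Theorem
\ref{envel} is a counterpart of the envelope in \cite{kras1}, where
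$w\,{\bf p}_k^2$ is multiplied by $\sqrt{\delta^2-x^2}$ and
$(-\delta,\delta)$ contains the zeros. For the weights (\ref{gj}) the
zeros may occupy several separate intervals, whose endpoints are not
known explicitly. The factor $(1-x^2)w\sum_{i\le k}{\bf p}_i^2/(k+N+1)$
replaces $\sqrt{\delta^2-x^2}$ and needs no knowledge of them.

The uniformity of (\ref{envi}) allows a passage to infinite intervals,
where the dependence on the exponents disappears altogether.

\begin{corollary}
\label{herm}
Let $V(x)=\prod_{j=1}^m|x-t_j|^{\gamma_j}$, with $t_j\in\mathbb{C}$ and
$\gamma_j>0$. For the weight $w=e^{-x^2}V$ on $\mathbb{R}$ and every
$k\ge0$,
$$
\left(w\,{\bf p}_k^2\right)^2\le w^2\,{\bf p}_k^2\sum_{i=0}^k{\bf p}_i^2\le C^{m+1}.
$$
For the weight $w=x^{-1/2}e^{-x}V$ on $(0,\infty)$ the same inequalities
hold with $\sqrt x\,w$ in place of $w$.
\end{corollary}

To prove Theorem \ref{ratio} we show that $WK_k$ is within $CN$ of a
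constant in $L^1$, and turn this into a pointwise estimate by means of
the Blaschke product $z\bphi_k/\bphi_k^*$. For Theorem \ref{envel} we use
a differential equation whose coefficient is a rational function of
degree $O(m)$. This coefficient is not known explicitly, so we cannot
study Sonin's function as in \cite{kras1}. We use instead a function of
the radius of a half-disc, which is monotone up to a factor $C^{m+1}$
whatever the coefficient is.

Section \ref{secprel} collects some facts on orthogonal polynomials and
proves the monotonicity lemma. Theorem \ref{ratio} is proved in Section
\ref{secratio}, and Theorem \ref{envel} with its corollary in Section
\ref{secenv}. The last two sections contain the two parts of Theorem
\ref{main}.

\section{Preliminaries}
\label{secprel}
None of our inequalities is affected by multiplying the weight by a
constant. In (\ref{gjc}) we may therefore replace $\zeta_j$ by
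$1/\overline{\zeta_j}$ and omit factors with $\zeta_j=0$. If
$|\zeta_j|=1$, we may replace $\zeta_j$ by $r\zeta_j$ and let
$r\uparrow1$, because the weights converge uniformly on $\T$, and hence
so do the orthonormal polynomials of each degree. Thus in the proofs on
the circle we assume $0<|\zeta_j|<1$. Then
$$
D(z)=\prod_{j=1}^m(1-\overline{\zeta_j}z)^{\gamma_j}
$$
is analytic and has no zeros on the closed unit disc, and $W=|D|^2$ on
$\T$.

Fix $k$ and write
$$
n=k+1,\qquad \bphi=\bphi_k,\qquad
\bphi^*(z)=z^k\,\overline{\bphi(1/\bar z)},\qquad K=K_k,\qquad
b=z\bphi/\bphi^* .
$$
The polynomial $\bphi$ is determined up to a unimodular factor, and what
follows holds for any choice of it. We recall from \cite[Chapter
XI]{szego} or \cite{simon} that $\bphi^*$ has no zeros in the closed
disc, so that $b$ is a Blaschke product of degree $n$, and that
\begin{equation}
\label{cd}
(1-|z|^2)K(z)=|\bphi^*(z)|^2-|z\bphi(z)|^2,\qquad z\in\mathbb{C}.
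\end{equation}
This is the Christoffel-Darboux formula. It shows that $|z|^{-k}K(z)$ is
invariant under $z\mapsto1/\bar z$. Letting $|z|\to1$ in it gives
\begin{equation}
\label{bprime}
\frac{zb'}{b}=|b'|=\frac{K}{|\bphi|^2}\ge1\qquad\mbox{on }\T .
\end{equation}
Also, $K(z)$ is the maximum of $|P(z)|^2$ over the polynomials of degree
at most $k$ with $\int|P|^2W\,d\sigma=1$.

The next lemma is known. Its first part is an estimate of the kind given
in \cite{emn}, and the second is Khrushchev's formula \cite{khr}. We
include the short proofs.

\begin{lemma}
\label{known}
On $\T$ we have
\begin{equation}
\label{nik}
WK\le e\,(n+N).
\end{equation}
Moreover, there is a function $f$, analytic and of modulus less than one
on the closed disc, such that
\begin{equation}
\label{khr}
W|\bphi|^2=\frac{1-|f|^2}{|1-bf|^2}\qquad\mbox{on }\T .
\end{equation}
\end{lemma}
\begin{proof}
Let $\deg P\le k$ and $\int|DP|^2d\sigma=1$. Without changing $|P|$ on
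$\T$ we may assume that $P$ has no zeros in the open disc. For $|a|\le1$
and $0<r<1$,
$$|1-ra|^2-r|1-a|^2=(1-r)(1-r|a|^2)\ge0.$$
Hence, for $\xi\in\T$,
$$
r^{k+N}|(DP)(\xi)|^2\le|(DP)(r\xi)|^2\le(1-r^2)^{-1}.
$$
The choice $r^2=(k+N)/(k+N+2)$ gives (\ref{nik}), the case $k+N=0$ being
trivial.

Next, the function
$H(z)=\int\frac{\zeta+z}{\zeta-z}\,W(\zeta)|\bphi(\zeta)|^2d\sigma(\zeta)$
extends analytically to the closed disc and has positive real part there.
By orthogonality,
$$
H(z)-1=2z\bphi(z)\int\frac{\overline{\bphi(\zeta)}}{\zeta-z}\,W(\zeta)\,d\sigma(\zeta),
\qquad |z|<1 .
$$
So $f=(H-1)/\bigl(b(H+1)\bigr)$ is analytic on the closed disc, and
$|f|<1$ on $\T$ and hence inside. Taking real parts in
$H=(1+bf)/(1-bf)$ gives (\ref{khr}).
\end{proof}

To pass from the circle to the interval, let $w$ be given by (\ref{gj}),
and put $z=e^{i\theta}$, $x=\cos\theta$ and
$W(z)=\pi\sqrt{1-x^2}\,w(x)$. If $2t=\zeta+\zeta^{-1}$, then
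$2|x-t|=|z-\zeta||z-\zeta^{-1}|$. So $W$ is a constant multiple of a
weight (\ref{gjc}) with at most $2m$ points and the same $N$. With
$\bphi_{-1}=0$ we have
\begin{equation}
\label{transfer}
{\bf p}_k^2(x)\le|\bphi_{2k-1}(z)|^2+|\bphi_{2k}(z)|^2,\qquad
\sum_{i=0}^k{\bf p}_i^2(x)\le K_{2k}(z).
\end{equation}
Indeed, the functions $z^k{\bf p}_i(x)$, $i\le k$, are polynomials in $z$
of degree at most $2k$, orthonormal in $L^2(W\,d\sigma)$. This gives the
second inequality. For $k\ge1$ the last of these functions is orthogonal
to $z,\dots,z^{2k-1}$. The polynomials of degree at most $2k$ with this
property form a space with the orthonormal basis $z\bphi_{2k-1}$,
$\bphi_{2k}^*$, and the first inequality follows by Cauchy-Schwarz.

We now come to the main tool. Let $u=x+iy$ be a variable in the upper
half-plane $\mathbb{H}$, and let $\Delta_r=\{u\in\mathbb{H}:|u|<r\}$.
Suppose that $F$ is analytic in $\mathbb{H}$ and $\re F>0$. By the
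Schwarz-Pick lemma $|F'/F|\le1/y$. Integrating along the imaginary axis
and along semicircles, we find that for $0<r\le s$ and $0<\phi<\pi$,
\begin{equation}
\label{pick}
|F(is)|\le\frac sr\,|F(ir)|,\qquad
|F(re^{i\phi})|\ge\frac{\sin\phi}{2}\,|F(ir)| .
\end{equation}
We shall also need
\begin{equation}
\label{area}
\iint_{\Delta_{2r}}|F|\,dx\,dy\le Cr^2|F(ir)| .
\end{equation}
It suffices to check this for $r=1$. In the variable $z=(1+iu)/(1-iu)$,
the Herglotz formula gives
$|F(u)|\le|F(i)|\bigl(1+2\int_\T|\zeta-z|^{-1}d\nu(\zeta)\bigr)$ with a
probability measure $\nu$. The kernel has a bounded area integral over
the unit disc, and $|du/dz|$ is bounded on $\Delta_2$, so (\ref{area})
follows.

\begin{lemma}
\label{mainl}
Let $F$ be analytic in $\mathbb{H}$ with $\re F>0$. Let $R\not\equiv0$ be
a rational function, real on the real axis, with at most $d$ zeros and
poles in $\mathbb{C}\setminus\{0\}$ altogether, counted with
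multiplicity. Let $U$ be subharmonic in $\Delta_1$, with $e^U$ continuous
on $\Delta_1\cup(-1,1)$ and $U\le0$ on $(-1,1)$. Suppose that away from
the poles of $R$ the function $U$ is harmonic and
\begin{equation}
\label{grad}
U_y+iU_x=RF .
\end{equation}
Put
$$
B(r)=\sup_{\Delta_r}\max\{U,0\},\qquad S(r)=\frac{B(r)}{r\,|F(ir)|}\,.
$$
Then $S(r)\le C^{d+1}S(1/2)$ for $0<r\le1/2$.
\end{lemma}
\begin{proof}
Let $s\le1/2$. The harmonic measure of the semicircle in $\Delta_s$ is
$\frac2\pi\arctan\frac{2sy}{s^2-|u|^2}$. By the maximum principle,
\begin{equation}
\label{pl}
U(u)\le2B(s)\,y/s,\qquad u\in\Delta_{s/2}.
\end{equation}
Hence $B(r)\le2B(s)r/s$ for all $r\le s$, and by (\ref{pick})
\begin{equation}
\label{crude}
S(r)\le2\,\frac sr\,S(s),\qquad 0<r\le s\le1/2 .
\end{equation}

We remove the factor $s/r$ wherever $R$ is close to a monomial. Let
$\epsilon\le1/2$ be a small absolute constant, to be fixed below. Call
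$[r_1,r_2]\subset(0,1/2]$ \emph{regular} if there are an integer $q$ and
a real $\omega\ne0$ such that
$$
\left|\frac{R(u)}{\omega u^q}-1\right|\le\epsilon,\qquad r_1\le|u|\le r_2 .
$$
We claim that then
\begin{equation}
\label{claim}
S(r_1)\le CS(r_2).
\end{equation}
We may assume that $B(r_1)>0$. By (\ref{crude}) we may also assume that
$r_2/r_1$ exceeds a large absolute constant. Put $\rho(r)=|\omega|r^q$. We
compare $S$ with $\rho$ from both sides, with constants independent of
$q$ and $\epsilon$.

First, if $[r,2r]\subset[r_1,r_2]$, then
\begin{equation}
\label{up}
S(r)\le C\max\{\rho(r),\rho(2r)\},\qquad\mbox{and}\qquad
S(r)\le C\epsilon\rho(r)\quad\mbox{if }q=-1 .
\end{equation}
Indeed, by (\ref{area}) there is $s\in[r,2r]$ with
$\int_0^\pi|F(se^{i\phi})|\,d\phi\le C|F(ir)|$. On the semicircle
$u=se^{i\phi}$, equation (\ref{grad}) gives
$$
\frac{\partial U}{\partial\phi}=\re\bigl(uR(u)F(u)\bigr).
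$$
As $U\le0$ at both ends, we get $U\le Cs\rho(s)|F(ir)|$ on the
semicircle, and hence in $\Delta_s$. This is the first inequality in
(\ref{up}). If $q=-1$, then $\partial U/\partial\phi$ differs by at most
$\epsilon|\omega F|$ from $\omega\re F$, which has a constant sign. We
integrate from $\phi=0$ if $\omega<0$, and from $\phi=\pi$ if $\omega>0$.
The main term then makes a negative contribution, so
$U\le C\epsilon|\omega||F(ir)|$. This is the second inequality.

Secondly, if $[r/2,4r]\subset[r_1,r_2]$, then
\begin{equation}
\label{low}
\rho(r)\le CS(4r).
\end{equation}
To see this, consider $Z(u)=B(4r)y/(2r)-U(u)$. It is superharmonic in
$\Delta_{2r}$, nonnegative there by (\ref{pl}), and harmonic for
$|u-ir|<r/2$. By Harnack's inequality $Z\ge Z(ir)/3$ on the disc
$|u-ir|\le r/4$. The harmonic measure of this disc relative to
$\Delta_{2r}$ is at least $cy/r$ on $\Delta_r$, by Hopf's lemma for $r=1$
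and by scaling in general. Therefore
$$Z(u)\ge c\,Z(ir)\,y/r,\qquad u\in\Delta_r.$$
Since $B(r)>0$, there is a point of $\Delta_r$ at which $U>0$, that is,
$Z<B(4r)y/(2r)$. It follows that $Z(ir)\le CB(4r)$. The gradient estimate
for nonnegative harmonic functions gives $|\nabla Z(ir)|\le4Z(ir)/r$, and
so
$$
\tfrac12\rho(r)|F(ir)|\le|\nabla U(ir)|\le CB(4r)/r .
$$
Together with (\ref{pick}) this proves (\ref{low}).

Now take $r=2r_1$ and $s=r_2/2$. If $q=-1$, then
$$\rho(r)\le CS(4r)\le C\epsilon\rho(r).$$
We fix $\epsilon$ so small that this is impossible. If $q\le-2$, then by
(\ref{low}), (\ref{crude}) and (\ref{up}),
$$
\rho(r)\le CS(4r)\le C\,\frac sr\,S(s)\le C\,\frac sr\,\rho(s)\le C\,\frac rs\,\rho(r),
$$
which is impossible because $r_2/r_1$ is large. Thus $q\ge0$, the
function $\rho$ is nondecreasing, and
$$
S(r_1)\le C\rho(2r_1)\le C\rho(r_2/4)\le CS(r_2).
$$
This proves (\ref{claim}).

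It remains to count the other scales. Let $a$ run over the zeros and
poles of $R$ in $\mathbb{C}\setminus\{0\}$, with multiplicity. For
$l\ge1$ put
$$
J_l=[2^{-l-1},2^{-l}],\qquad
\eta_l=\sum_a\max_{r\in J_l}\min\left\{\frac{|a|}{r},\frac{r}{|a|}\right\}.
$$
Summing geometric series, we get $\sum_l\eta_l\le5d$. Call $J_l$ bad if
$\eta_l>\epsilon/4$. There are at most $20d/\epsilon$ bad intervals.
Suppose that $[r_1,r_2]$ is covered by intervals $J_l$ which are not bad.
Then it contains no $|a|$, and
$$
R(u)=\omega u^q\prod_{|a|<r_1}\left(1-\frac au\right)^{\pm1}
\prod_{|a|>r_2}\left(1-\frac ua\right)^{\pm1}.
$$
Here $\omega$ is real, since the zeros and poles are symmetric about the
real axis. For $r_1\le|u|\le r_2$, the moduli of the logarithms of the
factors in the two products sum to at most $\epsilon/2$. So $[r_1,r_2]$
is regular.

Consequently $[r,1/2]$ splits into at most $20d/\epsilon$ pieces of bad
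intervals and at most $20d/\epsilon+1$ regular intervals. We apply
(\ref{crude}) to the former and (\ref{claim}) to the latter, and
multiply.
\end{proof}

\section{Proof of Theorem \ref{ratio}}
\label{secratio}
The mean value of $WK$ is $n$. We first bound its deviation from the
mean independently of $n$.

\begin{lemma}
\label{lone}
$\displaystyle\int|WK-n|\,d\sigma\le CN$.
\end{lemma}
\begin{proof}
The integral is at most $2n$, so we may assume $N<n$. Then $WK\le2en$ by
(\ref{nik}).

Put $\chi=z^nD/\overline D$ on $\T$, fix $\xi=e^{i\theta}$, and let
$$
Q_r(z)=\frac{1-\overline{\chi(\xi)}\,\chi(z)}{1-r\bar\xi z},\qquad 0<r\le1 .
$$
If $\deg P\le k$, then $DP\overline\chi=z^{-n}P\overline D$ has only
negative frequencies. Hence $\int DP\,\overline{Q_r}\,d\sigma=(DP)(r\xi)$
for $r<1$. Since $|Q_r|\le2|Q_1|$ and $Q_1$ is bounded, this also holds
for $r=1$. By Cauchy-Schwarz and the extremal property of $K$,
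\begin{equation}
\label{major}
W(\xi)K(\xi)\le\int|Q_1|^2d\sigma=
\frac1{2\pi}\int_{-\pi}^{\pi}\frac{1-\cos(nt+\delta(t))}{1-\cos t}\,dt,
\end{equation}
where
$$
\delta(t)=\psi(\theta+t)-\psi(\theta),\qquad \psi(\theta)=2\arg D(e^{i\theta}).
$$
The function $\psi$ is smooth and periodic, and
$$
\psi'(\theta)=\sum_{j=1}^m\gamma_j\left(1-\frac{1-|\zeta_j|^2}{|e^{i\theta}-\zeta_j|^2}\right).
$$
Thus the mean value of $|\psi'|$ is at most $2N$, and the mean value of
$|\delta(t)|$ with respect to $\theta$ is at most $2N|t|$. Put
$\Psi(\theta)=\sup_{0<|t|\le\pi}|\delta(t)/t|$. By the Hardy-Littlewood
maximal inequality, $\sigma\{\Psi>\lambda\}\le CN/\lambda$ for
$\lambda>0$.

For $\delta=0$ the right-hand side of (\ref{major}) equals $n$.
Therefore
$$
W(\xi)K(\xi)-n\le\frac1{2\pi}\int_{-\pi}^{\pi}\frac{\cos nt-\cos(nt+\delta(t))}{1-\cos t}\,dt .
$$
For $|t|\le1/n$ we bound the numerator by $n|t||\delta|+\delta^2/2$. For
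the remaining $t$ we write the integrand as the real part of
$e^{int}(1-e^{i\delta(t)})/(1-\cos t)$ and integrate by parts. The
boundary terms at $\pm\pi$ cancel by periodicity. This gives
$$
W(\xi)K(\xi)-n\le C\,\frac{\Psi^2(\theta)}{n}+CE(\theta),
$$
where
\begin{align*}
E(\theta)={}&n\int_{|t|\le1/n}\frac{|\delta(t)|}{|t|}\,dt+n|\delta(1/n)|+n|\delta(-1/n)|\\
&+\frac1n\int_{1/n\le|t|\le\pi}\left(\frac{|\psi'(\theta+t)|}{t^2}+\frac{|\delta(t)|}{|t|^3}\right)dt .
\end{align*}
The mean value of $E$ is at most $16N$. Using also $WK\le2en$, we obtain
\begin{align*}
\int(WK-n)_+\,d\sigma&\le CN+\frac Cn\int\min\{\Psi^2,n^2\}\,d\sigma\\
&=CN+\frac Cn\int_0^n2\lambda\,\sigma\{\Psi>\lambda\}\,d\lambda\le CN .
\end{align*}
The function $WK-n$ has mean zero, so its negative part has the same
integral as its positive part.
\end{proof}

The next lemma does not use the special form of the weight. Its first
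step is in the spirit of the proof of Rakhmanov's theorem by A.
M\'{a}t\'{e}, P. Nevai and V. Totik \cite{mnt}.

\begin{lemma}
\label{ltwo}
Let $\varepsilon=\frac1n\left(1+\int|WK-n|\,d\sigma\right)$. Then
$|\bphi|^2\le192\,\varepsilon K$ on $\T$.
\end{lemma}
\begin{proof}
By (\ref{bprime}) we must show that $|b'|\ge1/(192\varepsilon)$ on $\T$,
and we may assume $64\varepsilon<1$. On $\T$ put
$$
Y=\sqrt{|b'|/n},\qquad X=\min\{WK/n,\,1\}.
$$
Then $\int Y^2d\sigma=1$, because $b$ has degree $n$. Moreover
$\int X\,d\sigma\ge1-\varepsilon/2$, and
$\int XY^{-2}d\sigma\le\int W|\bphi|^2d\sigma=1$ by (\ref{bprime}). Since
$2Y+Y^{-2}\ge3$,
$$
2\int Y\,d\sigma\ge2\int XY\,d\sigma\ge\int X\,(3-Y^{-2})\,d\sigma\ge2-\tfrac32\varepsilon .
$$
In other words,
\begin{equation}
\label{hell}
\int(1-Y)^2d\sigma\le\tfrac32\varepsilon .
\end{equation}

Fix $\xi\in\T$, and let $z=r\xi$ with $1-r=64\varepsilon$. The Poisson
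kernel $\mathcal{P}$ of the point $z$ does not exceed $2/(1-r)$. By
(\ref{bprime}), $\int\mathcal{P}\,bY^2d\sigma=zb'(z)/n$, and
$|b'(z)|\le1/(1-r)$ by Cauchy's estimate. Using (\ref{hell}) and the
inequality $|1-Y^2|\le\frac14+5(1-Y)^2$, we get
$$
|b(z)|\le\frac{|b'(z)|}{n}+\int\mathcal{P}\,|1-Y^2|\,d\sigma
\le\frac{\varepsilon}{1-r}+\frac14+\frac{15\varepsilon}{1-r}=\frac12 .
$$
Julia's inequality now gives
$$
|b'(\xi)|\ge\frac{|b(\xi)-b(z)|^2}{1-|b(z)|^2}\cdot\frac{1-|z|^2}{|\xi-z|^2}
\ge\frac{1-|b(z)|}{1+|b(z)|}\cdot\frac{1+r}{1-r}\ge\frac1{192\,\varepsilon}\,,
$$
as required.
\end{proof}

By Lemmas \ref{lone} and \ref{ltwo} and by (\ref{bprime}),
$$
\frac{|\bphi|^2}{K}\le\min\left\{1,\;C\,\frac{N+1}{n}\right\}\le C\,\frac{N+1}{n+N}
\qquad\mbox{on }\T.
$$
This proves Theorem \ref{ratio}.

\begin{remark}
Theorem \ref{ratio} has the right order for all $k$ and $N$. For
$W=|z-1|^{2N}$ the numbers $|\bphi_k(1)|^2$ are proportional to
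$\binom{k+2N}{k}$, so that $|\bphi_k(1)|^2/K_k(1)=(2N+1)/(k+2N+1)$.
\end{remark}

\section{Proof of Theorem \ref{envel}}
\label{secenv}
The class (\ref{gjc}) is invariant under rotations, so it is enough to
prove (\ref{envc}) at $z=1$. Choose the unimodular factor in $\bphi$ so
that $b(1)=1$. With $f$ from Lemma \ref{known}, define
$$
F=\frac{1-b}{1+b}+\frac{1-f}{1+f}=\frac{2(1-bf)}{(1+b)(1+f)}\,.
$$
Then $\re F>0$ in the open disc. The function $1/F$ is analytic on the
closed disc and vanishes there exactly at the points where $b=-1$, all of
which lie on $\T$. Define also
$$
\mathcal{W}(z)=\prod_{j=1}^m\left(\frac{(z-\zeta_j)(1-\overline{\zeta_j}z)}{z}\right)^{\gamma_j},
\qquad
g=\frac{(\bphi^*+z\bphi)^2}{4z^n}\,\mathcal{W},\qquad
h=\frac{|\mathcal{W}|K}{|z|^k}\,.
$$
Near $\T$ we take the branch of $\mathcal{W}$ which equals $W$ on $\T$.
Elsewhere we use only its modulus and its logarithmic derivative, and
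these are single-valued.

On $\T$ we have $g=W|\bphi|^2|1+b|^2/4$. Hence the quantity to be
estimated is
\begin{equation}
\label{target}
W^2(1)\,|\bphi(1)|^2K(1)=g(1)h(1).
\end{equation}
Both $\log|g|$ and $\log h$ are subharmonic in $\mathbb{C}\setminus\{0\}$
and invariant under $z\mapsto1/\bar z$.

The rationality statement in the next lemma is a form of Laguerre's
Wronskian argument for semiclassical weights; see \cite{magnus}.

\begin{lemma}
\label{wron}
On $\T$ we have $|gF|\le1$. The function
$$
Q=-\frac zF\,\frac{(gF)'}{gF}
$$
is rational of degree at most $2m$, real on $\T$, and not identically
zero. Its poles in the closed disc are exactly the points $\zeta_j$.
\end{lemma}
\begin{proof}
At the points of $\T$ where $b\ne-1$, the first term of $F$ is purely
imaginary. By (\ref{khr}),
$$
\re\frac1F=\frac{\re F}{|F|^2}=\frac{(1-|f|^2)\,|1+b|^2}{4\,|1-bf|^2}=g .
$$
So $\re\bigl(1/(gF)\bigr)=1$ at these points. It follows that $|gF|\le1$
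on $\T$. Since $z\,d/dz=-i\,d/d\theta$, it also follows that
$Q=zg\,\bigl(1/(gF)\bigr)'$ is real on $\T$. Next,
$$
Q=z\left(\frac1F\right)'-\frac{zg'}{g}\cdot\frac1F\,.
$$
The rational function $zg'/g$ equals $-(n+N)$ at the origin, so
$Q(0)\ne0$. Its poles in the closed disc are simple and lie at the points
$\zeta_j$ and at the points where $b=-1$. The latter are cancelled by the
zeros of $1/F$, and the former are not. By reflection in $\T$, the
function $Q$ is rational, with at most $2m$ poles, all simple.
\end{proof}

Substitute $z=(1+iu)/(1-iu)$, and from now on regard all functions as
functions of $u=x+iy$. The half-plane $\mathbb{H}$ corresponds to the unit
disc, the points $u=0$ and $u=i$ to $z=1$ and $z=0$, and conjugation of
$u$ to $z\mapsto1/\bar z$. Put
$$
U=\log|gF|,\qquad R=\frac{2Q}{1+u^2}\,.
$$
Explicitly,
\begin{equation}
\label{expl}
e^U=\frac{|\mathcal{W}|\,|\bphi^*|^2\,|1+b|\,|1-bf|}{2\,|z|^n\,|1+f|}\,.
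\end{equation}
Thus $e^U$ is continuous on $\Delta_1\cup(-1,1)$, and $U$ is subharmonic
in $\Delta_1$ and harmonic off the poles of $R$. Since
$dz/z=2i\,du/(1+u^2)$,
$$
U_x-iU_y=\frac{d}{du}\log(gF)=-iRF,
$$
which is (\ref{grad}). By Lemma \ref{wron}, the remaining assumptions of
Lemma \ref{mainl} hold with $d=4m+4$.

We next estimate $S(1/2)$. By (\ref{expl}), the function
$U+(n+N)\log|z|$ is subharmonic in the whole disc $|z|<1$. It is
nonpositive on $\T$, and hence inside. As $|z|\ge1/3$ for $|u|\le1/2$, we
get $B(1/2)\le(n+N)\log3$. At $u=i$ we have $b=0$, so $|F(i)|\ge1$, and
$|F(i/2)|\ge1/2$ by (\ref{pick}). Lemma \ref{mainl} therefore yields
\begin{equation}
\label{sbound}
\frac{B(r)}{r\,|F(ir)|}\le C^{m+1}(n+N),\qquad 0<r\le\frac12 .
\end{equation}
The function $B$ is continuous and $B(0+)=0$. Let $\ell$ be the largest
$r\in(0,1/2]$ with $B(r)\le1$. Then
\begin{equation}
\label{ell}
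\frac{1}{\ell\,|F(i\ell)|}\le C^{m+1}(n+N).
\end{equation}
Indeed, if $\ell<1/2$, then $B(\ell)=1$ and this is (\ref{sbound}). If
$\ell=1/2$, the left-hand side is at most $4$.

The function $U$ controls $h$ as well as $g$. By (\ref{cd}), in
$\Delta_1$ we have
$$
e^U\ge|g|\,\re\frac{1-b}{1+b}
=\frac{|\mathcal{W}|\,|\bphi^*|^2(1-|b|^2)}{4|z|^n}
=\frac{1-|z|^2}{4|z|}\,h=\frac{y}{|1+u^2|}\,h .
$$
On the semicircle $u=\ell e^{i\phi}$, $0<\phi<\pi$, we have $e^U\le e$.
The last display and (\ref{pick}) give
$$
h\le\frac{2e}{\ell\,|\sin\phi|}\,,\qquad
|g|=\frac{e^U}{|F|}\le\frac{2e}{|F(i\ell)|\,|\sin\phi|}\,.
$$
By symmetry these bounds for $h$ and $|g|$ hold on the lower semicircle
too. The function $\log(|g|h)$ is subharmonic in $|u|<1$, so its value at
$u=0$ is at most its mean over $|u|=\ell$. As $\log|\sin\phi|$ is
integrable, the quantity (\ref{target}) is at most
$C/(\ell\,|F(i\ell)|)$. By (\ref{ell}) this proves (\ref{envc}).

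To obtain (\ref{envi}), put $K_{-1}=0$ and note that by (\ref{transfer}),
$$
{\bf p}_k^2\sum_{i=0}^k{\bf p}_i^2\le\left(|\bphi_{2k-1}|^2+|\bphi_{2k}|^2\right)K_{2k}
\le|\bphi_{2k-1}|^2K_{2k-1}+2\,|\bphi_{2k}|^2K_{2k}.
$$
Multiplying by $W^2=\pi^2(1-x^2)w^2$ and applying (\ref{envc}) completes
the proof of Theorem \ref{envel}.

\begin{proof}[Proof of Corollary \ref{herm}]
By an affine change of variable, (\ref{envi}) holds on any interval
$[a_1,a_2]$, with $1-x^2$ replaced by $(x-a_1)(a_2-x)$ both there and in
(\ref{gj}). Apply it on $[-L,L]$ to the weight $(1-x^2/L^2)^{L^2}V(x)$,
which has at most $m+2$ singular points and degree $2L^2+1+N$. Divide by
$L^2$ and let $L\to\infty$ with $k$ and $x$ fixed. The moments converge
to those of $e^{-x^2}V$ by dominated convergence, so the orthonormal
polynomials converge too. This proves the first assertion. For the
second, use $x^{-1/2}(1-x/L)^LV(x)$ on $[0,L]$, which has degree
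$L+\frac12+N$, and divide by $L$.
\end{proof}

\section{Proof of Theorem \ref{main}, upper bounds}
\label{secup}
Let $W$ be a weight (\ref{gjc}). By Theorems \ref{ratio} and \ref{envel},
on $\T$ we have
$$
\left(W|\bphi_k|^2\right)^2=W^2|\bphi_k|^2K_k\cdot\frac{|\bphi_k|^2}{K_k}\le C^{m+1}(N+1).
$$
By Theorem \ref{ratio} and (\ref{nik}),
$$
W|\bphi_k|^2=WK_k\cdot\frac{|\bphi_k|^2}{K_k}\le C(N+1).
$$
These are the two bounds on the circle. For a weight (\ref{gj}),
inequality (\ref{transfer}) gives
$$\pi M_k(x)\le W(z)\left(|\bphi_{2k-1}(z)|^2+|\bphi_{2k}(z)|^2\right),$$
where $W$ has degree $N$ and at most $2m$ singular points. This proves
(\ref{maineq}).

\section{Proof of Theorem \ref{main}, lower bounds}
\label{seclow}
The weights we use have a narrow peak of small mass at $x=1$. Polynomials
of low degree hardly feel it. The next lemma shows that it comes to
dominate the Christoffel function at $x=1$ within a short range of
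degrees, so one of the polynomials in this range must be large there.

\begin{lemma}
\label{well}
Let $V(s)=\prod_{j=1}^m|1-s^2/v_j|^{\gamma_j}$, where $m\ge1$,
$0<v_j\le1$ and $\gamma_j>0$. For $0<L\le1/2$ consider the weight
$$
w_L(x)=\frac{1}{\sqrt{1-x^2}}\;V\left(\frac1L\sqrt{\frac{1-x}{2}}\right).
$$
For every sufficiently small $L$ there is $k=k(L)$ such that
$$
\mathcal{M}_k(w_L)\ge\left(24\int_0^1V(s)\,ds\right)^{-1},
$$
and $k(L)\to\infty$ as $L\to0$.
\end{lemma}
\begin{proof}
Put $\tau=1-2L^2$. The substitution $x=1-2L^2s^2$ gives
$$
\mu:=\int_\tau^1w_L\,dx=2L\int_0^1\frac{V(s)\,ds}{\sqrt{1-L^2s^2}}\le3L\int_0^1V(s)\,ds .
$$
Let $\lambda_k$ and $\Lambda_k$ be the minima of $\int_{-1}^1P^2w_L\,dx$
and of $\int_{-1}^\tau P^2w_L\,dx$, respectively, over the real
polynomials with $\deg P\le k$ and $P(1)=1$. Thus
$1/\lambda_k=\sum_{i\le k}{\bf p}_i^2(1)$. The minimizer for $\Lambda_k$
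is the orthogonal polynomial of degree $k$ for the weight $(1-x)w_L$ on
$[-1,\tau]$. Its zeros lie in that interval, so its values on $[\tau,1]$
lie between $0$ and $1$. Consequently
\begin{equation}
\label{sandw}
\Lambda_k\le\lambda_k\le\Lambda_k+\mu .
\end{equation}

Let $p=\lceil1/L\rceil$, and let $T_{2p}$ be the Chebyshev polynomial.
Then $T_{2p}\bigl(\sqrt{(1+x)/(1+\tau)}\,\bigr)$ is a polynomial of degree
$p$ in $x$. It is bounded by $1$ in modulus on $[-1,\tau]$, and at $x=1$
it equals $\cosh(2p\operatorname{artanh}L)\ge\cosh2>3$. Multiplying the
minimizer by it, we find that $\Lambda_{k+p}\le\Lambda_k/9$.

As $L\to0$, the moments of $L^{2N}w_L$ on $[-1,\tau]$, where
$N=\sum\gamma_j$, tend to those of a positive multiple of
$(1-x)^N(1-x^2)^{-1/2}$ on $[-1,1]$. Hence $\Lambda_k/\mu\to\infty$ for
each fixed $k$. For small $L$ there is therefore a largest $l$ with
$\Lambda_l\ge4\mu$, and $l\to\infty$ as $L\to0$. We have
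$\Lambda_{l+p+1}\le\Lambda_{l+1}/9<\mu$, so by (\ref{sandw})
$$
\sum_{k=l+1}^{l+p+1}{\bf p}_k^2(1)=\frac1{\lambda_{l+p+1}}-\frac1{\lambda_l}
\ge\frac1{2\mu}-\frac1{4\mu}=\frac1{4\mu}\,.
$$
The sum has $p+1\le2/L$ terms, and $M_k(1)={\bf p}_k^2(1)$ because
$V(0)=1$. So $M_k(1)\ge L/(8\mu)$ for some $k>l$, and the lemma follows.
\end{proof}

Up to a constant factor, $w_L$ is a weight (\ref{gj}) with
$t_j=1-2L^2v_j\in(-1,1)$. It remains to choose $V$ with a small integral.

For $N=2m$ take
$$
V(s)=\left(\frac{T_{N+1}(s)}{(N+1)s}\right)^2 .
$$
This has the required form, with all $\gamma_j=2$. On $[0,1]$ it does not
exceed $\min\{1,((N+1)s)^{-2}\}$, so $\int_0^1V\,ds\le2/(N+1)$. Lemma
\ref{well} gives $\mathcal{M}_k(w_L)\ge(N+1)/48$.

For $N\ge1000^m$ take
$$
v_j=256^{1-j},\qquad\gamma_j=2^j\kappa v_j,\qquad j=1,\dots,m,
$$
where $\kappa$ is chosen so that $\sum\gamma_j=N$. Then $\kappa\ge N/3$.
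Write $v=s^2$, put $v_{m+1}=0$, and suppose that $v_{j+1}\le v\le v_j$.
The factors of $V$ with index less than $j$ are at most $1$, and the
$j$th is at most $\exp(-2^j\kappa v)$. For $i>j$ put $y=v/v_i$, so that
$y\ge256^{i-j-1}$. The logarithm of the $i$th factor is at most
$$\gamma_i\log y=2^i\kappa v\,\frac{\log y}{y}\,.$$
Here $(\log y)/y\le1/e$ always, and $(\log y)/y\le6l\cdot256^{-l}$ if
$i=j+1+l$ with $l\ge1$. Therefore
$$
\log V(s)\le2^j\kappa v\left(-1+\frac2e+12\sum_{l\ge1}\frac{l}{128^l}\right)\le-\frac{2^j\kappa v}{6}\,.
$$
For $v\le v_m$ this gives $V\le\exp(-2^m\kappa v/6)$. For $v_m\le v\le1$
it gives $V\le\exp(-\kappa v/3)\le e^{-m}\exp(-\kappa v/6)$, because
$N\ge1000^m$ implies $\kappa v_m\ge6m$. Hence
$$
\int_0^1V(s)\,ds\le C\left(2^{-m/2}+e^{-m}\right)\kappa^{-1/2}\le C\,2^{-m/2}N^{-1/2},
$$
and Lemma \ref{well} gives $\mathcal{M}_k(w_L)\ge c\,2^{m/2}\sqrt N$.
Theorem \ref{main} is proved.

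\end{document}
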